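\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\such}{\mid}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tow}{\mathcal{T}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{On Zorn's Lemma and the Well-Ordering Theorem in Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The axiom of choice and the usual well-ordering theorem imply excluded middle, while
Zorn's lemma does not. We show that their classical equivalence nevertheless has an
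intuitionistic form. In every topos, Zorn's lemma is equivalent to a well-ordering
theorem in which an element may have more than one set of predecessors. It is also
equivalent to a monotone choice principle, and to the Bourbaki-Witt principle together
with a choice principle without monotonicity.

We use this to determine exactly which Grothendieck toposes satisfy Zorn's lemma, with
explicit criteria for coherent toposes and presheaf toposes. For example, it holds in
reflexive graphs and reflexive globular sets, but fails in simplicial sets, cubical sets
and the big Zariski topos.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Zorn's lemma says that a chain-complete poset has a maximal element. Classically it is
one of three interchangeable principles,
\begin{equation*}
  \text{choice} \iff \text{well-ordering} \iff \text{Zorn's lemma}.
\end{equation*}
Zermelo~\cite{Zermelo04,Zermelo08} obtains a well-ordering by choosing elements one after
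another, and a greedy search along a well-ordering finds a maximal element.
Alternatively, one chooses a larger element above each non-maximal one and applies the
fixed-point theorem of Bourbaki and Witt~\cite{Bourbaki,Witt}.

Intuitionistically the three come apart. Choice implies excluded
middle~\cite{Diaconescu}, and so does the existence of a trichotomous well-order on every
set, since such an order decides equality. Zorn's lemma is much more benign. Assuming
choice in the metatheory, it holds in Heyting-valued models and localic toposes; see
Grayson~\cite{Grayson}, Bell~\cite{Bell97} and Johnstone~\cite[D4.5]{Elephant}.
Intuitionistic equivalents of it have been given by Bell~\cite{Bell03} and by Herbelin
and Koleilat~\cite{HK}, and a weakened form is studied for some non-localic toposes
in~\cite{AAR}. Among \emph{Boolean} Grothendieck toposes, where it amounts to the
internal axiom of choice, it characterises the \'etendues~\cite{FS}.

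Bauer and Lumsdaine~\cite{BL}, following Bauer~\cite{Bauer}, showed that the transfinite
part of the classical arguments is an obstacle in its own right. The Bourbaki-Witt
principle is true in all Grothendieck toposes but false in realisability toposes, and
even when it is assumed there may be too few ordinals to reach the fixed points. This
leaves two basic questions about the principle's main application. Is Zorn's lemma
intuitionistically equivalent to any well-ordering or choice principle? And which
Grothendieck toposes satisfy it? We answer both.

\subsection{Overview}

In Subsection~\ref{subsec:lax} we introduce \emph{lax well-orderings}. They satisfy
trichotomy and induction, as the ordinals of~\cite{BL} do, but an element is allowed
several sets of predecessors. Our main theorem, in Subsection~\ref{subsec:main}, is that
Zorn's lemma holds if and only if every set has a lax well-ordering, if and only if every
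set has a monotone choice operator. The proof uses no ordinals. In
Subsection~\ref{subsec:bw} we show that the Bourbaki-Witt principle can replace
monotonicity, and that its fixed points can always be reached along lax well-orderings.

Section~\ref{sec:models} applies this to models. We first decide when Zorn's lemma lifts
along a bounded geometric morphism. We then characterise the Grothendieck toposes in
which it holds: roughly, once a parameter is named, every element of every model must be
definable by a difference of two geometric formulas. This contains both the localic and
the Boolean results just mentioned. For coherent toposes the condition becomes one on
types in ordinary models, and for presheaf toposes it becomes a cancellation law in the
base category.

\section{Preliminaries}
\label{sec:preliminaries}

The reasoning in Section~\ref{sec:constructive} is intuitionistic and uses no choice. It
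is valid in IZF and in the internal logic of any elementary topos. In a topos, an
assertion about every set or every poset has one instance for each such object, and the
remaining quantifiers are internal. Thus a structure asserted to exist may be available
only after passing to a slice $\E/U$, where $U$ is \emph{well-supported}, meaning that
$U \to 1$ is epi. In Section~\ref{sec:models} the metatheory is ZFC, and we
use~\cite{Elephant} for standard facts about toposes.

A \emph{chain} in a poset is a subset any two elements of which are comparable. A poset
is \emph{chain-complete} when all its chains have suprema. An element $m$ is
\emph{maximal} when $m \leq x$ implies $x = m$. By \emph{Zorn's lemma} we mean the
statement
\begin{quote}
  \emph{``Every chain-complete poset has a maximal element.''}
\end{quote}

An endomap $f$ of a poset is \emph{progressive} when $x \leq f(x)$ throughout. The
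\emph{Bourbaki-Witt principle} asserts that progressive maps on chain-complete posets
have fixed points. It makes no difference whether one asks for a fixed point above a
given point, nor whether the maps are quantified internally or
externally~\cite[\S3.2]{BL}. A \emph{trichotomous ordinal} is a set with a transitive
relation $<$ which satisfies well-founded induction and the law
$x < y \lor x = y \lor y < x$.

Let $\sim$ be a reflexive symmetric relation on a set $X$. For $K \subseteq X$ put
\begin{equation*}
  K^\perp = \set{x \in X \such x \sim y \text{ for all } y \in K}.
\end{equation*}
We call $K$ a \emph{clique} if $K \subseteq K^\perp$, and a \emph{maximal clique} if
$K = K^\perp$.

\section{Zorn's lemma in the constructive setting}
\label{sec:constructive}

\subsection{Lax well-orderings and choice operators}
\label{subsec:lax}

An ordinal can be viewed as an inductive definition, in which each element is generated
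once its predecessors have been. We use Aczel's language for such
definitions~\cite{Aczel}. A \emph{rule} on a set $X$ is a pair $(A,x)$ consisting of a set
of \emph{premises} $A \subseteq X$ and a \emph{conclusion} $x \in X$. For a set of rules
$\Phi$ and $S \subseteq X$, let
\begin{equation*}
  c_\Phi(S) = \set{x \in X \such (A,x) \in \Phi \text{ for some } A \subseteq S}.
\end{equation*}
The set $S$ is \emph{$\Phi$-closed} if $c_\Phi(S) \subseteq S$. We write $I(\Phi)$ for the
least $\Phi$-closed set. It grows with $\Phi$, and each of its elements is the conclusion
of a rule in $\Phi$.

\begin{definition}
  A set of rules $\Phi$ on $X$ is \emph{trichotomous} if, for all
  $(A,x), (B,y) \in \Phi$,
  \begin{equation*}
    x \in B \quad\text{or}\quad x = y \quad\text{or}\quad y \in A.
  \end{equation*}
  It is a \emph{lax well-ordering} of $X$ if in addition $I(\Phi) = X$. We call a set
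  \emph{well-orderable} if it has a lax well-ordering.
\end{definition}

A trichotomous ordinal is laxly well-ordered by the rules $(\set{y \such y < x}, x)$. The
extra freedom in the definition is that several rules may have the same conclusion, and
that a conclusion may be among its own premises. Consequently a well-orderable set need
not have decidable equality.

\begin{proposition}
  \label{prop:closure}
  Lax well-orderings of $X$ and $Y$ canonically induce lax well-orderings of every subset
  of $X$, of every quotient of $X$, and of $X \times Y$.
\end{proposition}

\begin{proof}
  Let $\Phi$ and $\Psi$ be the given sets of rules.

  For $Z \subseteq X$ take the rules $(A \cap Z, x)$ with $(A,x) \in \Phi$ and $x \in Z$.
  If $S$ is closed under these, then $\set{x \such x \in Z \Rightarrow x \in S}$ is
  $\Phi$-closed, so $S = Z$. For a surjection $q : X \to Z$ take the rules
  $(q[A], q(x))$. If $S$ is closed under these, then $q^{-1}[S]$ is $\Phi$-closed, so
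  $S = Z$. In both cases trichotomy is inherited from $\Phi$.

  On $X \times Y$ take the rules
  \begin{equation*}
    \bigl( (A \times Y) \cup (\set{x} \times B),\ (x,y) \bigr)
    \qquad \text{for } (A,x) \in \Phi,\ (B,y) \in \Psi.
  \end{equation*}
  To compare two of them, apply the trichotomy of $\Phi$, and in its middle case apply
  that of $\Psi$. Suppose $S$ is closed under them, and let
  $S' = \set{x \such \set{x} \times Y \subseteq S}$. If $(A,x) \in \Phi$ and
  $A \subseteq S'$, then $\set{y \such (x,y) \in S}$ is $\Psi$-closed, so $x \in S'$.
  Hence $S' = X$.
\end{proof}

Zermelo's argument needs a function which picks an element outside each proper subset. We
phrase this without negation.

\begin{definition}
  For subsets $C$ and $S$ of $X$, say that $C$ is \emph{thin over} $S$ if, for all
  $x, y \in C$,
  \begin{equation*}
    x \in S \quad\text{or}\quad x = y \quad\text{or}\quad y \in S.
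  \end{equation*}
  A \emph{choice operator} on $X$ is a map $c : \pow{X} \to \pow{X}$ such that, for every
  $S \subseteq X$, the set $c(S)$ is thin over $S$, and $c(S) \subseteq S$ implies
  $S = X$.
\end{definition}

If $\Phi$ is a lax well-ordering, then $c_\Phi$ is a monotone choice operator, directly
from the definitions. Classically, the conditions on a choice operator say that
$c(S) \setminus S$ is a singleton whenever $S \neq X$. So in ZF a set has a choice
operator, or a lax well-ordering, exactly when it has a well-ordering in the usual sense.

\subsection{Equivalent forms of Zorn's lemma}
\label{subsec:main}

\begin{theorem}
  \label{thm:main}
  The following are intuitionistically equivalent:
  \begin{enumerate}
  \item \label{m:zorn} Zorn's lemma.
  \item \label{m:wo} Every set has a lax well-ordering.
  \item \label{m:choice} Every set has a monotone choice operator.
  \item \label{m:clique} Every reflexive symmetric relation has a maximal clique.
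  \item \label{m:bounds} Every poset in which each chain has an upper bound has a maximal
    element.
  \end{enumerate}
\end{theorem}

The main step is from~(\ref{m:choice}) to~(\ref{m:clique}). Classically one runs through
the elements and keeps each one which is related to all those kept so far. Here we have
no ordinal to index the stages of this process, and we cannot show that the stages are
linearly ordered. It turns out to be enough that any two stages are \emph{compatible}.
This can be proved by the double induction familiar from the classical proofs of
linearity~\cite{Zermelo08,Bourbaki,SF}, because compatibility, unlike comparability,
passes constructively to unions.

\begin{lemma}
  \label{lemma:greedy}
  If $X$ has a monotone choice operator, then every reflexive symmetric relation on $X$
  has a maximal clique.
\end{lemma}

\begin{proof}
  Let $c$ be the operator and $\sim$ the relation. A \emph{state} is a pair $u = (S,K)$
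  of subsets of $X$; think of $S$ as the elements examined and of $K$ as those kept.
  States form a complete lattice under componentwise inclusion. Define
  \begin{equation*}
    (S,K)^+ = \bigl( S \cup c(S),\ K \cup (c(S) \cap K^\perp) \bigr),
  \end{equation*}
  and let $\Tow$ be the least set of states closed under $(-)^+$ and under joins of
  arbitrary subsets.

  We first claim that every $(S,K) \in \Tow$ satisfies
  \begin{equation}
    \label{eq:decided}
    S \cap K^\perp \subseteq K.
  \end{equation}
  Suppose this holds for a family $(S_i,K_i)$. An element of
  $(\bigcup_i S_i) \cap (\bigcup_i K_i)^\perp$ lies in some $S_i \cap K_i^\perp$, hence
  in $K_i$. So it holds for the join. Suppose it holds for $(S,K)$, and write
  $(S,K)^+ = (S',K')$. An element of $S' \cap (K')^\perp$ lies in $S \cap K^\perp$ or in
  $c(S) \cap K^\perp$, and in either case it lies in $K'$. This proves the claim.

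  For states $u = (S,K)$ and $v = (T,L)$, write $u \bowtie v$ if $x \sim y$ for all
  $x \in K$ and $y \in L$. This relation is symmetric, and for each $u$ the states $v$
  with $u \bowtie v$ are closed under joins. Our second claim is that, for
  $u, v \in \Tow$,
  \begin{equation}
    \label{eq:double}
    u^+ \bowtie v \ \text{ and }\ u \bowtie v^+
    \quad\Longrightarrow\quad u^+ \bowtie v^+ .
  \end{equation}
  Take $x$ kept by $u^+$ and $y$ kept by $v^+$. If $x \in K$ or $y \in L$, one of the
  hypotheses gives $x \sim y$. The remaining case is
  \begin{equation*}
    x \in c(S) \cap K^\perp, \qquad y \in c(T) \cap L^\perp .
  \end{equation*}
  By monotonicity, $x$ and $y$ both lie in $c(S \cup T)$, which is thin over $S \cup T$.
  If $x = y$, then $x \sim y$ by reflexivity. By symmetry it remains to consider
  $x \in S$ and $x \in T$.
  \begin{itemize}
  \item If $x \in S$, then $x \in K$ by~\eqref{eq:decided} for $u$, and $x \sim y$
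    follows from $u \bowtie v^+$.
  \item If $x \in T$, note that $x \in L^\perp$ because $u^+ \bowtie v$. So $x \in L$
    by~\eqref{eq:decided} for $v$, and $x \sim y$ follows from $y \in L^\perp$.
  \end{itemize}
  This proves~\eqref{eq:double}.

  Now let $D = \set{u \in \Tow \such u \bowtie v \text{ for all } v \in \Tow}$. It is
  closed under joins. If $u \in D$, then the set $\set{v \in \Tow \such u^+ \bowtie v}$
  is closed under joins, and by~\eqref{eq:double} also under $(-)^+$. It is therefore all
  of $\Tow$, which says that $u^+ \in D$. Hence $D = \Tow$.

  Finally, let $t = (S,K)$ be the join of $\Tow$. Then $t$ and $t^+$ belong to $\Tow$, so
  $t^+ \leq t$. Thus $c(S) \subseteq S$, and so $S = X$. Now~\eqref{eq:decided} gives
  $K^\perp \subseteq K$, while $t \bowtie t$ gives $K \subseteq K^\perp$.
\end{proof}

For the passage from Zorn's lemma to well-orderings, call a set of rules $\Phi$ on $X$ a
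\emph{partial well-ordering} if it is trichotomous and $A \subseteq I(\Phi)$ for every
$(A,x) \in \Phi$. In that case $I(\Phi)$ is exactly the set of conclusions of $\Phi$, and
$\Phi$ is a lax well-ordering of it.

\begin{lemma}
  \label{lemma:partial}
  The union of a chain of partial well-orderings of $X$ is a partial well-ordering. If
  $\Phi$ is a partial well-ordering and $x \in X$, then so is
  $\Phi \cup \set{(I(\Phi), x)}$.
\end{lemma}

\begin{proof}
  In both cases the condition on premises holds because $I$ is monotone. Two rules in the
  union of a chain lie in a common member of it, which gives trichotomy. The new rule
  $(I(\Phi),x)$ satisfies trichotomy with itself because $x = x$, and with
  $(B,y) \in \Phi$ because $y \in I(\Phi)$.
\end{proof}

The second part is where laxness is needed: we may put $x$ on top without knowing whether
it has already been used.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
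  Assume~(\ref{m:zorn}). By Lemma~\ref{lemma:partial}, the partial well-orderings of $X$
  form a chain-complete poset under inclusion. If $\Phi$ is a maximal one, then it
  contains $(I(\Phi),x)$ for every $x \in X$. Thus $I(\Phi) = X$, which
  proves~(\ref{m:wo}).

  The operator $c_\Phi$ shows that (\ref{m:wo}) implies~(\ref{m:choice}), and
  Lemma~\ref{lemma:greedy} shows that (\ref{m:choice}) implies~(\ref{m:clique}).

  Assume~(\ref{m:clique}), and let $P$ be as in~(\ref{m:bounds}). Take a maximal clique
  $K$ for the relation of comparability. It is a chain, so it has an upper bound $m$. If
  $m \leq x$, then $x \in K^\perp = K$, so $x \leq m$. Hence $m$ is maximal.

  Lastly, (\ref{m:zorn}) is a special case of~(\ref{m:bounds}).
\end{proof}

\subsection{The role of Bourbaki-Witt}
\label{subsec:bw}

Classically, Zorn's lemma is deduced from the Bourbaki-Witt theorem and the axiom of
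choice. With choice operators this deduction becomes an equivalence.

\begin{theorem}
  \label{thm:bw}
  The following are intuitionistically equivalent:
  \begin{enumerate}
  \item Zorn's lemma.
  \item The Bourbaki-Witt principle holds, and every set has a choice operator.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A maximal element is fixed by every progressive map, so the first statement implies the
  second by Theorem~\ref{thm:main}.

  Conversely, let $P$ be chain-complete and let $c$ be a choice operator on $P$. For
  $m \in P$ put
  \begin{equation*}
    S_m = \set{x \in P \such m \leq x \Rightarrow x = m}, \qquad
    C_m = \set{m} \cup \set{x \in c(S_m) \such m \leq x}.
  \end{equation*}
  Since $c(S_m)$ is thin over $S_m$, any two elements of $C_m$ are equal, or else one of
  them is the least element $m$. So $C_m$ is a chain, and $m \mapsto \sup C_m$ is a
  progressive map. Let $m$ be a fixed point. If $x \in c(S_m)$ and $m \leq x$, then
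  $x \leq \sup C_m = m$. Thus $c(S_m) \subseteq S_m$. It follows that $S_m = P$, which
  says that $m$ is maximal.
\end{proof}

The choice operators cannot be omitted, since the Bourbaki-Witt principle is a theorem of
ZF. We have not been able to decide whether the Bourbaki-Witt principle can be omitted. A
counterexample could not be a cocomplete topos, as those all satisfy the
principle~\cite[\S4.3]{BL}.

Lax well-orderings also bear on the question of reaching fixed points by iteration. Bauer
and Lumsdaine show that trichotomous ordinals need not suffice for this in a topos which
satisfies Bourbaki-Witt, and they leave open whether these suffice up to double
negation~\cite[\S4.4]{BL}. For a progressive map $f$ on a chain-complete poset $P$, define
an \emph{iteration} of $f$ to be a partial well-ordering $\Phi$ of $P$ whose rules all have
the form $(A, f(\sup A))$ with $A$ a chain. Premises lie below conclusions, so $I(\Phi)$
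is a chain by trichotomy. Write $m(\Phi)$ for its supremum.

\begin{proposition}
  Assume the Bourbaki-Witt principle, and let $f$ be a progressive map on a
  chain-complete poset.
  \begin{enumerate}
  \item There is an iteration $\Phi$ of $f$ such that $m(\Phi)$ is a fixed point.
  \item There is a trichotomous ordinal along which the sequence
    $\tilde f(x) = \sup_{y<x} f(\tilde f(y))$ has a supremum $m$ with
    $\lnot\lnot (f(m) = m)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lemma:partial}, the iterations of $f$ form a chain-complete poset, on
  which adjoining the rule $(I(\Phi), f(m(\Phi)))$ is a progressive map. At a fixed point
  of this map we have $f(m(\Phi)) \in I(\Phi)$, and so $f(m(\Phi)) \leq m(\Phi)$.

  For the second part, consider only iterations in which $x \notin A$ for every rule
  $(A,x)$, and send $\Phi$ to
  \begin{equation*}
    \Phi \cup \set{(I(\Phi), f(m(\Phi))) \such f(m(\Phi)) \notin I(\Phi)}.
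  \end{equation*}
  Let $\Phi$ be a fixed point, and put $W = I(\Phi)$ and $m = m(\Phi)$. Then
  $\lnot\lnot (f(m) \in W)$, so $\lnot\lnot (f(m) = m)$. Let $y < x$ mean that $y \leq x$
  and $y \neq x$. By trichotomy, every rule $(A,x)$ of $\Phi$ has
  $A = \set{y \in W \such y < x}$, so $W$ is a trichotomous ordinal. Adjoin a top element
  to it. Induction gives $\tilde f(x) = \sup \set{y \in W \such y < x}$, and the value at
  the top is $m$.
\end{proof}

\section{Topos models}
\label{sec:models}

\subsection{Lifting Zorn's lemma along geometric morphisms}

The Bourbaki-Witt principle lifts along every geometric morphism~\cite[\S4.3]{BL}. For
Zorn's lemma there is an obstruction, and for bounded morphisms it lies in a single
object. Recall that a \emph{bound} for $\gamma : \E \to \F$ is an object $B$ of $\E$ such
that every object of $\E$ is a subquotient of some $\gamma^* X \times B$. The morphism is
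\emph{localic} if $1$ is a bound.

\begin{theorem}
  \label{thm:lift}
  Let $\gamma : \E \to \F$ be a geometric morphism of elementary toposes with bound $B$,
  and suppose $\F$ satisfies Zorn's lemma. Then $\E$ satisfies Zorn's lemma if and only if
  $B$ is well-orderable in $\E$.
\end{theorem}

The case $B = 1$ recovers the known result for localic toposes. The proof rests on the
following lemma.

\begin{lemma}
  \label{lemma:inverse}
  Inverse image functors preserve well-orderability.
\end{lemma}

\begin{proof}
  Let $\gamma : \E \to \F$ be geometric and let $X$ be well-orderable in $\F$. After
  slicing $\F$ over a well-supported object and $\E$ over its inverse image, we may
  suppose a lax well-ordering is given. Present it by an object $R$ of rules, a conclusion
  map $k : R \to X$, and a premise relation $\varepsilon \subseteq X \times R$. Applying
  $\gamma^*$ gives a family of rules on $\gamma^* X$. It is trichotomous, since trichotomy
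  is a coherent sequent in $k$ and $\varepsilon$.

  Let $S \subseteq \gamma^* X$ be the least subobject closed under these rules. Let
  $S_0 \subseteq X$ be the largest subobject with $\gamma^* S_0 \subseteq S$, namely the
  pullback of $\gamma_* S$ along the unit. Let $R_0 \subseteq R$ consist of the rules
  whose premises all lie in $S_0$. Then
  $\varepsilon \cap (X \times R_0) \subseteq S_0 \times R_0$, and $\gamma^*$ preserves this
  inclusion. So the rules in $\gamma^* R_0$ have their premises in $S$, and hence also
  their conclusions. That is, $\gamma^*(k[R_0]) \subseteq S$, whence
  $k[R_0] \subseteq S_0$. Thus $S_0$ is closed. It follows that $S_0 = X$ and
  $S = \gamma^* X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
  By Theorem~\ref{thm:main} the condition is necessary, and every object of $\F$ is
  well-orderable. If $B$ is well-orderable, then so is every subquotient of
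  $\gamma^* X \times B$, by Lemma~\ref{lemma:inverse} and
  Proposition~\ref{prop:closure}. Now apply Theorem~\ref{thm:main} in $\E$.
\end{proof}

\subsection{The Grothendieck toposes in which Zorn's lemma holds}

In a Grothendieck topos we can describe well-orderability without power objects. For
subobjects $C$ and $S$ of $X$, thinness of $C$ over $S$ is the inclusion
\begin{equation*}
  C \times C \ \subseteq\ (S \times X) \cup \Delta_X \cup (X \times S).
\end{equation*}

\begin{definition}
  A \emph{stratification} of an object $X$ in a Grothendieck topos is a family
  $(S_\alpha)_{\alpha < \lambda}$ of subobjects, indexed by an ordinary ordinal, whose
  union is $X$ and in which each $S_\alpha$ is thin over
  $S_{<\alpha} = \bigcup_{\beta < \alpha} S_\beta$.
\end{definition}

\begin{theorem}
  \label{thm:grothendieck}
  For a Grothendieck topos $\E$ with a generating family $(G_i)_i$, the following are
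  equivalent:
  \begin{enumerate}
  \item \label{g:zorn} $\E$ satisfies Zorn's lemma.
  \item \label{g:gen} For some well-supported $U$, every $G_i \times U$ has a
    stratification in $\E/U$.
  \item \label{g:all} For some well-supported $U$, every object of $\E/U$ has a
    stratification.
  \end{enumerate}
\end{theorem}

The next lemma connects stratifications with Section~\ref{sec:constructive}, and gives two
tests for their existence which do not mention ordinals.

\begin{lemma}
  \label{lemma:strat}
  For an object $X$ of a Grothendieck topos $\E$, the following are equivalent:
  \begin{enumerate}
  \item[(a)] Some subobject of $\pow{X} \times X$ is a lax well-ordering of $X$.
  \item[(b)] $X$ has a stratification.
  \item[(c)] For every proper subobject $S$ of $X$, some subobject of $X$ is thin over $S$
    and not contained in $S$.
  \item[(d)] For every geometric morphism $p : \F \to \E$ from a Boolean Grothendieck
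    topos, $p^* X$ is covered by the differences $p^* C \setminus p^* S$, where $C$ and
    $S$ range over subobjects of $X$ with $C$ thin over $S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a)$\Rightarrow$(b). Given $\Phi$, define $S_\alpha = c_\Phi(S_{<\alpha})$ by external
  recursion. Each $S_\alpha$ is thin over $S_{<\alpha}$. As $X$ has only a set of
  subobjects, we have $S_\lambda \subseteq S_{<\lambda}$ for some $\lambda$, and then
  $S_{<\lambda} = X$.

  (b)$\Rightarrow$(a). Let $\Phi$ be the union of the subobjects
  $\set{S_{<\alpha}} \times S_\alpha$ of $\pow{X} \times X$. Trichotomy may be checked for
  each pair of indices separately. For $\alpha < \beta$ it holds because
  $S_\alpha \subseteq S_{<\beta}$, and for $\alpha = \beta$ it is thinness. By external
  induction, $I(\Phi)$ contains every $S_\alpha$.

  (b)$\Rightarrow$(d). The subobjects of $p^* X$ form a complete Boolean algebra. By
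  induction, the union of the differences $p^* S_\alpha \setminus p^* S_{<\alpha}$ contains
  every $p^* S_\alpha$.

  (d)$\Rightarrow$(c). Let $S_0$ be a proper subobject of $X$. Take the closed subtopos of
  $\E/X$ complementary to $S_0$, and let $\F$ be its subtopos of $\lnot\lnot$-sheaves. Then
  $\F$ is Boolean and non-degenerate. Its truth values are the fixed points of the nucleus
  \begin{equation*}
    j(D) = \bigl( (D \Rightarrow S_0) \Rightarrow S_0 \bigr)
  \end{equation*}
  on subobjects of $X$. The least of them is $S_0$, and the complement of $j(D)$ is
  $D \Rightarrow S_0$. For the evident morphism $p : \F \to \E$, the diagonal of $X$ gives a
  global element $x$ of $p^* X$, and the truth value of $x \in p^* D$ is $j(D)$. By~(d)
  there are $C$ and $S$, with $C$ thin over $S$, such that
  $j(C) \cap (S \Rightarrow S_0) \neq S_0$. Put $C' = C \cap (S \Rightarrow S_0)$. Then
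  $j(C') \neq S_0$, so $C'$ is not contained in $S_0$. And $C'$ is thin over $S_0$, because
  it is thin over $S$ and $C' \cap S \subseteq S_0$.

  (c)$\Rightarrow$(b). As long as $S_{<\alpha} \neq X$, choose $S_\alpha$ thin over
  $S_{<\alpha}$ and not contained in it. The process must stop.
\end{proof}

It follows from~(a) and Proposition~\ref{prop:closure} that the objects with a
stratification are closed under subobjects, quotients and finite products. They are closed
under small coproducts, by concatenating stratifications. Inverse image functors preserve
stratifications, since they preserve finite limits and unions.

\begin{proof}[Proof of Theorem~\ref{thm:grothendieck}]
  Assume~(\ref{g:zorn}), and let $U$ be the object of lax well-orderings of
  $\coprod_i G_i$. It is well-supported by Theorem~\ref{thm:main}. In $\E/U$ there is a
  generic such well-ordering, so $\coprod_i G_i \times U$ and its summands have
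  stratifications. This proves~(\ref{g:gen}).

  An object $X \to U$ of $\E/U$ is a subobject of $X \times U$, which is a quotient of a
  coproduct of objects $G_i \times U$. So (\ref{g:gen}) implies~(\ref{g:all}).

  Under~(\ref{g:all}), every object of $\E$ acquires a lax well-ordering over the
  well-supported object $U$. It is therefore well-orderable in $\E$, and
  Theorem~\ref{thm:main} gives~(\ref{g:zorn}).
\end{proof}

Each difference in condition~(d) has at most one element. If $\E$ classifies a geometric
theory, the theorem thus says that Zorn's lemma holds precisely when, over a suitable
parameter $u$, every element of every Boolean model is locally defined by a formula
$\varphi(x,u) \land \lnot \psi(x,u)$, where $\varphi$ and $\psi$ are geometric and the
theory proves that $\varphi$ is thin over $\psi$.

Two special cases are immediate. A topos is an \emph{\'etendue} if $\E/U$ is generated by
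its subterminal objects for some well-supported $U$. Subterminal objects are thin over
$0$, so every \'etendue satisfies Zorn's lemma. Conversely, if $\E$ is Boolean and satisfies
Zorn's lemma, then the differences $S_\alpha \setminus S_{<\alpha}$ cover each object of
$\E/U$ by subterminal objects. We recover the characterisation of Boolean \'etendues
in~\cite{FS}.

\subsection{Zorn's lemma in coherent toposes}

For a coherent theory $\T$, possibly with many sorts, the criterion can be read off from
the models in $\Set$. We use the following standard facts about the classifying topos
$\Set[\T]$; see~\cite[D3]{Elephant}. The objects $[\theta]$ defined by coherent formulas in
context generate it, and each subobject of $[\theta]$ is a union of coherently definable
ones. Every cover of $1$ has a finite subcover. A coherent sequent holds in $\Set[\T]$ if
it holds in all models in $\Set$.

\begin{theorem}
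  \label{thm:coherent}
  For a coherent theory $\T$, the topos $\Set[\T]$ satisfies Zorn's lemma if and only if
  there are finitely many coherent formulas $\theta_1, \dots, \theta_r$ such that, in every
  model of $\T$ in $\Set$:
  \begin{enumerate}
  \item some $\theta_i$ is satisfied by some tuple; and
  \item whenever $\theta_i(\vec u)$ holds, any two elements of the same sort which satisfy
    the same coherent formulas with parameters $\vec u$ are equal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose Zorn's lemma holds, and take $U$ as in
  Theorem~\ref{thm:grothendieck}(\ref{g:all}). There are finitely many maps
  $[\theta_i] \to U$ whose domains cover $1$, which gives the first condition. For each sort
  $X$, pulling back gives a stratification $(S_\alpha)$ of $X \times [\theta_i]$ over
  $[\theta_i]$. Suppose $x$ and $y$ satisfy the same coherent formulas over $\vec u$ in some
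  model. Then $(x,\vec u)$ and $(y,\vec u)$ lie in the interpretations of the same
  $S_\alpha$. Thinness at the least such $\alpha$ gives $x = y$.

  Conversely, the first condition makes $U = \coprod_i [\theta_i]$ well-supported. Fix $i$
  and a sort $X$. By the second condition and the compactness theorem, finitely many
  coherent formulas $\varphi_1(x,\vec u), \dots, \varphi_n(x,\vec u)$ already separate the
  elements of sort $X$, in every model and for every $\vec u$ satisfying $\theta_i$. For
  $J \subseteq \set{1,\dots,n}$, define subobjects of $X \times [\theta_i]$ by
  \begin{equation*}
    C_J = \bigwedge_{k \in J} \varphi_k, \qquad S_J = \bigvee_{k \notin J} \varphi_k .
  \end{equation*}
  The statement that $C_J$ is thin over $S_J$ in the slice over $[\theta_i]$ is a coherent
  sequent which is true in all models, so it holds in $\Set[\T]$. In a Boolean topos every
  element lies in one of the differences $C_J \setminus S_J$. By
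  Lemma~\ref{lemma:strat}(d), $X$ has a stratification over each $[\theta_i]$, and hence
  over $U$. The generating objects are subobjects of finite products of sorts, so
  Theorem~\ref{thm:grothendieck}(\ref{g:gen}) applies.
\end{proof}

In this proof the sort $X$ has at most $2^n$ elements in any model. We conclude:

\begin{corollary}
  If a coherent theory has a model in which some sort is infinite, then Zorn's lemma fails
  in its classifying topos. In particular it fails in the object classifier and in the big
  Zariski topos.
\end{corollary}

\subsection{Zorn's lemma in presheaf toposes}

Let $\C$ be a small category, $\widehat{\C}$ its topos of presheaves, and $\y$ the Yoneda
embedding.

\begin{theorem}
  \label{thm:presheaf}
  The topos $\widehat{\C}$ satisfies Zorn's lemma if and only if the following holds. For
  every arrow $f : d \to c$ and every proper sieve $S$ on $d$, there is an arrow $g$ into
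  $d$, not in $S$, such that
  \begin{equation*}
    f h = f h' \ \Longrightarrow\ h = h'
  \end{equation*}
  for all parallel arrows $h, h' \notin S$ which factor through $g$.
\end{theorem}

\begin{proof}
  Regard $f$ as an object $\y d \to \y c$ of $\widehat{\C}/\y c$. Its subobjects are the
  sieves on $d$. Unions of presheaves are computed pointwise, so the displayed condition
  says that the sieve generated by $g$ is thin over $S$ in this slice. Any sieve which is
  thin over $S$ and not contained in $S$ contains such a $g$. By
  Lemma~\ref{lemma:strat}(c), the condition of the theorem therefore says that every $f$
  has a stratification in $\widehat{\C}/\y c$.

  These objects generate the slice. So if they have stratifications, then so does every
  object over $U = \coprod_c \y c$, and Zorn's lemma holds. Conversely, let $U$ be as in
  Theorem~\ref{thm:grothendieck}(\ref{g:all}). As $U$ is well-supported, there is a map
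  $\y c \to U$ for each $c$. Pulling back along it gives a stratification of
  $\y d \times \y c$ over $\y c$, and $f$ is a subobject of this object.
\end{proof}

For many familiar categories the condition simplifies. Write $g \equiv h$ when $g$ and $h$
generate the same sieve.

\begin{corollary}
  \label{cor:cancel}
  If $\widehat{\C}$ satisfies Zorn's lemma, then for all parallel arrows $g, h$ and all $f$,
  \begin{equation*}
    g \equiv h \ \text{ and }\ f g = f h \quad\Longrightarrow\quad g = h.
  \end{equation*}
  The converse holds if the principal sieves on each object satisfy the descending chain
  condition.
\end{corollary}

\begin{proof}
  If $g \equiv h$, then $g$ and $h$ enter a stratification of $f$ at the same stage, and
  thinness at that stage gives $g = h$. For the converse, given $S$, choose $g \notin S$
  generating a sieve which is minimal among those generated by arrows outside $S$. Then
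  $h \equiv g$ for every $h \notin S$ which factors through $g$, so
  Theorem~\ref{thm:presheaf} applies.
\end{proof}

\begin{corollary}
  Zorn's lemma fails in simplicial sets and in cubical sets. It holds in reflexive graphs
  and in reflexive globular sets.
\end{corollary}

\begin{proof}
  Each of the base categories has a terminal object. Two parallel split epimorphisms both
  generate the maximal sieve, and have the same composite with the map to the terminal
  object. So Zorn's lemma fails as soon as there are two distinct ones. Examples are the
  two degeneracies $[2] \to [1]$, and the two projections from the square to the interval.

  In the other two base categories, every arrow is a split epimorphism followed by a
  monomorphism, every object has finitely many subobjects, and there is at most one split
  epimorphism between any two objects. Hence each object carries finitely many principal
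  sieves, and parallel arrows which generate the same sieve are equal. Now apply
  Corollary~\ref{cor:cancel}.
\end{proof}

Reflexive graphs also show that lax well-orderings cannot be avoided in
Theorem~\ref{thm:main}. In an \'etendue every object is locally a subquotient of a
trichotomous ordinal, and one might expect this to be the well-ordering principle which
corresponds to Zorn's lemma. It is strictly stronger.

\begin{proposition}
  In the topos of reflexive graphs, the generic edge $E$ is not a subquotient of an object
  with decidable equality, even after slicing over a non-empty graph.
\end{proposition}

\begin{proof}
  Consider the following property of a map $X \to J$: every edge of $X$ which lies over a
  degenerate edge of $J$ is degenerate. It passes to subobjects and quotients over $J$, and
  it fails for $E \times J \to J$ when $J$ is non-empty. So it suffices to verify it when
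  the diagonal of $X \times_J X$ is complemented. Let $x$ lie over a degenerate edge, and
  let $x'$ be the degenerate edge at the source of $x$. Then $(x,x')$ is an edge of
  $X \times_J X$ whose source is on the diagonal. It cannot belong to the complement of the
  diagonal, so $x = x'$.
\end{proof}

\end{document}
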